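\documentclass[11pt, letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\la}{\lambda}
\newcommand{\mult}{\textup{mult}}
\newcommand{\ex}{\textup{ex}}
\newcommand{\sgn}{\textup{sgn}}
\newcommand{\diag}{\textup{diag}}
\newcommand{\Alt}{\textup{Alt}}
\newcommand{\Sym}{\textup{Sym}}
\newcommand{\aS}{\mathfrak{S}}
\newcommand{\GL}{\textup{GL}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\red}{\rightsquigarrow}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

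\title{Multiplicities via symmetries: On the sharp threshold between the orbit of the power sum and its closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom
\maketitle

\begin{abstract}
The multiplicities in the coordinate ring of a group orbit are determined by a symmetry group, but lower bounds in geometric complexity theory require those of the orbit closure. For the power sum $x_1^D+\cdots+x_m^D$, Ikenmeyer and Kandasamy (STOC 2020) proved that the two agree once sufficiently many columns of length $m$ are added to the partition.

We find the threshold at which this happens. The two multiplicities of a partition $\nu$ agree whenever $\nu_1<(D-1)\nu_m+2D$ and $\nu_m$ exceeds an explicit polynomial in $m$ and $D$. This holds for all $m\geq2$ and $D\geq 3$. Both the slope $D-1$ and the constant $2D$ are optimal: if the inequality fails and $D$ divides $|\nu|$, then the multiplicities differ, except possibly in a thin set of partitions. The lower bound on $\nu_m$ cannot be made independent of $m$.

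We also obtain the optimal number of added columns in the theorem of Ikenmeyer and Kandasamy, in its entire range of parameters. This yields multiplicity obstructions between the power sum and the product of variables in about half the degree of theirs.
\end{abstract}

\section{Motivation: Geometric complexity theory}

\paragraph{Symmetries and multiplicities}
Mulmuley and Sohoni \cite{MS01,MS08} proposed to prove complexity lower bounds by separating orbit closures of polynomials under the group $G=\GL_m$. If $\overline{Gp}\subseteq\overline{Gq}$, then $\IC[\overline{Gp}]$ is a quotient of $\IC[\overline{Gq}]$. So the inclusion is refuted by any irreducible representation that occurs more often in the first ring than in the second. Such a representation is a \emph{multiplicity obstruction}. Comparing only the sets of representations that occur is not enough for the determinant and the padded permanent \cite{BIP19}, and in some settings multiplicities are provably stronger \cite{DIP20}.

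\paragraph{Orbits and their closures}
Multiplicities in $\IC[Gp]$ are dimensions of spaces of invariants of the symmetry group of $p$. They bound the multiplicities in the subring $\IC[\overline{Gp}]$ from above. An obstruction also needs a lower bound, so one has to decide which functions on the orbit extend to the closure, see \cite{BI11}. For polystable $p$, B\"urgisser and Ikenmeyer \cite{BI17} showed that every function extends after multiplication by some power of a \emph{fundamental invariant}. This multiplication adds columns of length $m$ to the partition that indexes the representation. Their argument does not bound the number of columns.

\paragraph{The power sum}
For $p=x_1^D+\cdots+x_m^D$, Ikenmeyer and Kandasamy \cite{IK20} gave an explicit bound, which we recall as Theorem~\ref{thm:IK}. It led to the first multiplicity obstructions obtained from the symmetry groups of both polynomials. Dutta, Gesmundo, Ikenmeyer, Jindal, and Lysikov \cite{DGIJL} used this approach to separate the power sum from the product-plus-power polynomial. For $m=2$ all multiplicities are known from Raicu's work on secant line varieties \cite{Rai12}. For general $m$ we know of no improvement on the bound in \cite{IK20}.

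\section{Our contribution}

Call a partition $\nu$ \emph{saturated} if its multiplicities in $\IC[\overline{Gp}]$ and in $\IC[Gp]$ are equal. Every partition that is shown to be saturated in \cite{IK20} satisfies
\[
\textstyle\sum_i(\nu_i-\nu_m)\leq (D-2)\nu_m .
\]
We prove that for large $\nu_m$ the right condition is
\begin{equation}\label{eq:condition}
\textstyle\max_i(\nu_i-\nu_m)< (D-2)\nu_m+2D ,
\end{equation}
see Theorem~\ref{thm:main}. For fixed $m$, $D$ and $\nu_m\to\infty$, the second region contains asymptotically $(m-1)!$ times as many partitions as the first. No relation between $m$ and $D$ is assumed, and $\nu_m\geq 5D^2m^6$ is large enough. If in addition $\nu_2-\nu_{m-1}\geq 2Dm^2$, then a partition $\nu$ of a multiple of $D$ is saturated \emph{if and only if} \eqref{eq:condition} holds.

\subsection*{Optimal shifts}
The theorem in \cite{IK20} starts with a partition of $dD$ and adds $eD$ columns. For even $D$ it proves saturation with $e=d$ if $d\leq m$, and with $e=m+\lfloor\frac{d-m}{D-2}\rfloor$ otherwise. We show that the exact requirement is $e\geq\frac{d-1}{D-2}$, see Theorem~\ref{thm:shift}. This result has no largeness assumption in the range of \cite{IK20}, and it contains their theorem. That theorem also has a finer form, which lifts the functions of one content $\varrho$ at a cost of at least $\sum_i\lceil\frac{\varrho_i}{D-2}\rceil$. For $D\geq m$, and for large $e$ in general, we show that the exact requirement is $e\geq\frac{\varrho_1+\varrho_2-1}{D-2}$, see Theorem~\ref{thm:content}.

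\subsection*{Methods and their origins}
Section~\ref{sec:rigid} uses the idea behind the Tableau Lifting Theorem of \cite{IK20}: one designs a contraction in which essentially one summand survives. The proof of the Main Theorem is different. It treats products of minors as elements of a module over $\IC[\overline{Gp}]$ and reduces them to a normal form. The normal form is handled first for large $D$, and the result is moved to every $D$ with the help of the Hessian.

Two further ingredients come from elsewhere. The proof of Lemma~\ref{lem:common} is the argument in \cite[Sec.~4, Step~4]{OAI26}, and a similar use of $\mathfrak{sl}_2$ appears in Ikenmeyer's proof \cite{Ike15} of McKay's propagation theorem. The simultaneously diagonalizable matrices in Lemma~\ref{lem:transfer} are a classical tool for tensor rank \cite{Str83}.

\subsection*{What remains open}
We do not determine the best lower bound on $\nu_m$. Proposition~\ref{pro:needed} shows that it has to grow with~$m$. We also leave undecided the partitions with $\nu_2-\nu_{m-1}<2Dm^2$ that violate \eqref{eq:condition} by less than $2D^2m^2$.

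\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:results} states the results. Section~\ref{sec:poles} proves all negative statements. Section~\ref{sec:rigid} proves the optimal shift in the range of \cite{IK20}. Sections~\ref{sec:rules}--\ref{sec:hessian} develop the reduction method, and Section~\ref{sec:proofmain} completes the proof of the Main Theorem.

\section{Preliminaries}\label{sec:prelim}

Throughout, $m\geq 2$, $D\geq 3$, $[m]:=\{1,\ldots,m\}$, $G:=\GL_m(\IC)$, and $p:=x_1^D+\cdots+x_m^D$. The stabilizer of $p$ is $H=\IZ_D^m\rtimes\aS_m$, see \cite[Sec.~2.1]{BI17}. We write $\nu\vdash_m n$ for a partition of $n=|\nu|$ with at most $m$ parts, $\{\nu\}$ for the irreducible $G$-representation of type $\nu$, and $\nu^*$ for the dual type. The partition with $m$ parts equal to $r$ is $m\times r$, and partitions are added row by row. For $\sigma\subseteq[m]$ we denote the complement by $\sigma^c$ and the indicator vector by $\one_\sigma$. We put $\one:=\one_{[m]}$.

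\subsection*{The two coordinate rings}
Let $\ell_1,\ldots,\ell_m\in\IC^m$ be the columns of a variable matrix $g$, and let $\Delta:=\det g$. The \emph{multidegree} of a polynomial in $g$ is the list of its degrees in $\ell_1,\ldots,\ell_m$. For a form $\phi$ on $\IC^m$ and a polynomial $u$ in $g$ put
\[
\langle\phi\rangle:=\sum_{i=1}^m\phi(\ell_i),\qquad Pu:=\sum_{\pi\in\aS_m}u(\ell_{\pi(1)},\ldots,\ell_{\pi(m)}).
\]
Pulling back along $g\mapsto gp=\ell_1^D+\cdots+\ell_m^D$ identifies $\IC[Gp]$ with the right $H$-invariants in $\IC[G]$. It identifies $\IC[\overline{Gp}]$ with the subalgebra
\[
A:=\IC\big[\langle\phi\rangle \;\big|\; \deg\phi=D\big].
\]

All tableaux have entries in $[m]$. A tableau $T$ is \emph{regular} if no column repeats an entry. It has \emph{content} $Dk$, where $k\in\IN^m$, if each $i$ occurs $Dk_i$ times. To a column with entries $i_1,\ldots,i_s$ we attach the determinant of the top $s$ rows of $(\ell_{i_1},\ldots,\ell_{i_s})$. Let $[T]$ be the product of these minors over all columns.

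Let $R^\nu$ be the $\nu^*$-isotypic component of $\IC[Gp]$. We use the following consequences of the algebraic Peter-Weyl theorem, see \cite[Sec.~8 and~9]{IK20}. The multiplicity of $\nu^*$ in $\IC[Gp]$ is $\dim\{\nu\}^H$. For every tableau $T$ of shape $\nu$ whose content has the form $Dk$, we have $P[T]\in R^\nu$. The functions $P[T]$ for semistandard $T$ of this kind generate $R^\nu$ as a $G$-module. Hence
\begin{equation}\label{eq:criterion}
\nu\text{ is saturated}\iff R^\nu\subseteq A\iff P[T]\in A\text{ for all these semistandard }T.
\end{equation}
If $eD$ is even, then $\Delta^{eD}$ is an $H$-invariant unit, so $R^{\la+(m\times eD)}=\Delta^{eD}R^\la$.

\subsection*{Contents}
For $b\in\IN^m$ let $L^b$ be the space of all polynomials of multidegree $b$. For $\varrho\vdash_m d$ put $R_\varrho:=P(L^{D\varrho})$. The $H$-invariant polynomials of degree $dD$ form the space
\[
R_d:=\bigoplus_{\varrho\vdash_m d}R_\varrho=\bigoplus_{\la\vdash_m dD}R^\la .
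\]
Define $b(\la,\varrho,D,d):=\mult_{\la^*}R_\varrho$, so that $\mult_{\la^*}\IC[Gp]=\sum_{\varrho\vdash_m d}b(\la,\varrho,D,d)$. By \cite[Thm.~9.1 and Prop.~10.1]{IK20} these are the numbers of the same name in that paper, where they are expressed through plethysm and Littlewood-Richardson coefficients.

\section{Result details}\label{sec:results}

We first recall the theorem that we improve. It is not used in our proofs.

\begin{theorem}[{\cite[Thm.~4.2]{IK20}}]\label{thm:IK}
For even $D$ let $e_\varrho:=\sum_i\lceil\frac{\varrho_i}{D-2}\rceil$. For odd $D$ let $e_\varrho:=\sum_i2\lceil\frac{\varrho_i}{2(D-2)}\rceil$, and assume
\begin{equation}\label{eq:binom}
\textstyle\binom{2D-2}{D-1}\geq 2(m-1).
\end{equation}
Let $\la\vdash_m dD$, let $\Xi$ be a nonempty set of partitions $\varrho\vdash_m d$, and let $e:=\max_{\varrho\in\Xi}e_\varrho$. Then
$\mult_{(\la+(m\times eD))^*}\IC[\overline{Gp}]\geq\sum_{\varrho\in\Xi}b(\la,\varrho,D,d)$.
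\end{theorem}

Define the \emph{excess} of a partition as $\ex(\nu):=\nu_1-(D-1)\nu_m$.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $m\geq2$, $D\geq3$, and $\nu\vdash_m\delta D$. The equality
\[
\mult_{\nu^*}\IC[\overline{Gp}]=\dim\{\nu\}^H
\]
holds in each of the following cases:
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item $\ex(\nu)<2D$ and $\nu_m\geq 5D^2m^6$;
\item $\ex(\nu)\leq0$ and $D\geq 2m$.
\end{enumerate}
The left-hand side is strictly smaller in each of the following cases:
\begin{enumerate}[label=\textup{(\arabic*)},nosep,start=3]
\item $\ex(\nu)\geq 2D$ and $\nu_2-\nu_{m-1}\geq 2Dm^2$;
\item $\ex(\nu)\geq 2D^2m^2$.
\end{enumerate}
\end{theorem}

One might hope that $\ex(\nu)\leq 0$ alone implies saturation. This is false.

\begin{proposition}\label{pro:needed}
For all $D\geq3$ and $r_0\in\IN$ there are an $m$ and a partition $\nu$ with $m$ parts such that $\nu_m\geq r_0$, $\ex(\nu)\leq0$, and $\nu$ is not saturated.
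\end{proposition}

The next two theorems are the sharp forms of Theorem~\ref{thm:IK} in its own parameters.

\begin{theorem}[Optimal shift for a degree]\label{thm:shift}
Let $d,e\in\IN$ with $eD$ even. If $D$ is odd, assume \eqref{eq:binom} or $e\geq4m^4$. Then
\[
\mult_{(\la+(m\times eD))^*}\IC[\overline{Gp}]=\sum_{\varrho\vdash_m d}b(\la,\varrho,D,d)\quad\text{for all }\la\vdash_m dD
\]
if and only if $d\leq e(D-2)+1$.
\end{theorem}

Every $\varrho\vdash_m d$ has $e_\varrho\geq\frac d{D-2}$. So whichever $\Xi$ is chosen in Theorem~\ref{thm:IK}, the multiplicity there already equals the sum over \emph{all} $\varrho$.

\begin{theorem}[Optimal shift for a content]\label{thm:content}
Let $e\geq1$ with $eD$ even, and assume $D\geq m$ or $e\geq4m^4$. For $\varrho\vdash_m d$, all functions in $\Delta^{eD}R_\varrho$ extend to $\overline{Gp}$ if and only if $\varrho_1+\varrho_2\leq e(D-2)+1$. In particular, for all $\la\vdash_m dD$,
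\[
\mult_{(\la+(m\times eD))^*}\IC[\overline{Gp}]\ \geq\sum_{\substack{\varrho\vdash_m d\\ \varrho_1+\varrho_2\leq e(D-2)+1}}b(\la,\varrho,D,d).
\]
\end{theorem}

\subsection*{Smaller obstructions from symmetries}

\begin{corollary}
Let $m=D\geq3$ and $q:=x_1\cdots x_m$. Let $em$ be even, let $2\leq d\leq e(m-2)+1$, and put $\nu:=(dm)+(m\times em)$. Then $\mult_{\nu^*}\IC[\overline{Gp}]$ is the number of partitions of $d$ into at most $m$ parts, whereas $\mult_{\nu^*}\IC[\overline{Gq}]\leq1$. Thus $\nu$ is a multiplicity obstruction.
\end{corollary}
\begin{proof}
Condition \eqref{eq:binom} holds for $m=D$, so Theorem~\ref{thm:shift} applies. The space $\{(dm)\}^H$ consists of the symmetric polynomials of degree $d$ in $x_1^m,\ldots,x_m^m$, which gives the first claim. The stabilizer of $q$ contains all diagonal matrices of determinant $1$. Its invariants in $\{\nu\}=\Sym^{dm}\IC^m\otimes\det^{em}$ therefore lie in one weight space, and that space has dimension at most $1$.
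\end{proof}

For even $m$, the choice $e=1$, $d=2$ gives an obstruction in degree $m+2$. The one in \cite[Thm.~4.3]{IK20} has degree $2m+2$. The choice $e=1$, $d=m-1$ gives a gap of size $\exp(\Theta(\sqrt m))$ between the multiplicities in degree $2m-1$.

\section{Functions that do not extend (Proof of the negative statements)}\label{sec:poles}

We let two summands of the power sum collide. Fix vectors $v_1,\ldots,v_m\in\IC^m$. For parameters $t\neq0$, $z$, and $c_3,\ldots,c_m$, put $c_1:=z+1/t$, $c_2:=-1/t$, and
\begin{equation}\label{eq:curve}
\ell_1:=c_1^{1/D}(v_1+tv_2),\qquad \ell_2:=c_2^{1/D}v_1,\qquad \ell_i:=c_i^{1/D}v_i\quad(i\geq3).
\end{equation}
The choice of roots does not affect $H$-invariant functions. For $\deg\phi=D$ the value of $\langle\phi\rangle$ is a polynomial in $t,z,c_3,\ldots,c_m$. So no element of $A$ has a pole at $t=0$.

\begin{proof}[Proof of ``only if'' in Theorems~\ref{thm:shift} and~\ref{thm:content}]
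Let $s:=\varrho_1+\varrho_2\geq e(D-2)+2$. Take the standard basis for $v_1,\ldots,v_m$, and let $z=0$ and $c_3=\cdots=c_m=1$. Let
\[
u:=(g_{11}+g_{21})^{D\varrho_1}\,g_{12}^{D\varrho_2}\prod_{i\geq3}g_{ii}^{D\varrho_i}\in L^{D\varrho}.
\]
On \eqref{eq:curve} we have $\Delta^{eD}=\pm t^{e(D-2)}$, and $Pu$ is a nonzero constant times $t^{-s}\big((1+t)^{D\varrho_1}+(-1)^s\big)$. This has a pole of order $2\lfloor s/2\rfloor$, which exceeds the even number $e(D-2)$. So $\Delta^{eD}R_\varrho\not\subseteq A$. For Theorem~\ref{thm:shift} take $\varrho=(d)$ and note that $R_{(d)}\subseteq R^{(dD)}$.
\end{proof}

\begin{lemma}\label{lem:pole}
Let $T$ be regular of content $Dk$ with $k_1,\ldots,k_m$ pairwise distinct. Let $n_{12}$ be the number of columns that contain both $1$ and $2$. If $w:=k_1+k_2-n_{12}\geq2$, then $P[T]\notin A$.
\end{lemma}
\begin{proof}
Choose $(v_1,\ldots,v_m)$ with all minors nonzero. Then
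\[
[T](v_1+tv_2,v_1,v_3,\ldots)=(-t)^{n_{12}}f_1(t),\qquad [T](v_1,v_1+tv_2,v_3,\ldots)=t^{n_{12}}f_2(t)
\]
for polynomials with $f_1(0)=f_2(0)\neq0$. Evaluate $P[T]$ on \eqref{eq:curve} and take the coefficient of $c_3^{k_3}\cdots c_m^{k_m}$. As the $k_i$ are distinct, only the identity and the transposition $(1\,2)$ contribute. The coefficient is
\[
(-1)^{k_1}t^{-w}\big((-1)^w(1+zt)^{k_1}f_1(t)+(1+zt)^{k_2}f_2(t)\big).
\]
For even $w$ the bracket is nonzero at $t=0$. For odd $w$ it contains the term $(k_2-k_1)f_1(0)zt$. In both cases there is a pole.
\end{proof}

\begin{proof}[Proof of parts \textup{(3)} and \textup{(4)} of Theorem~\ref{thm:main}]
We construct a tableau of shape $\nu$ as in Lemma~\ref{lem:pole}. Put $n:=\nu_1$ and $r:=\nu_m$, and call the $n-r$ columns of length less than $m$ \emph{short}.

Suppose that $2Dm$ reserved columns contain $j$ but not $i$. Replacing $j$ by $i$ in some of them, we can give the number of entries $i$ any of $2m$ consecutive multiples of $D$ as its value. We call this \emph{tuning $i$ against $j$}. It lets us make $k_i$ different from $m-2$ given numbers. If the total number of entries $i$ and $j$ is divisible by $D$, we can even make $k_i$ and $k_j$ different from these numbers and from each other, because this excludes at most $2(m-2)+1$ values.

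(4) For each $i\geq2$ reserve $2Dm$ short columns, and fill them regularly so that they contain $1$ but not $i$. This uses $N:=2Dm(m-1)\leq n-r$ columns. Fill all other columns regularly, so that the short ones contain $1$ but not $2$. Tune $3,\ldots,m$ and finally $2$ against $1$. Since $D$ divides $|\nu|$, this yields a content $Dk$ with distinct $k_i$. At least $n-N$ columns contain $1$ or $2$, and $n_{12}\leq r+N$. Hence
\[
Dw\geq n-N-(D-1)n_{12}\geq\ex(\nu)-DN\geq 2D.
\]

(3) There are $\nu_2-\nu_{m-1}\geq2Dm^2$ columns whose length is between $2$ and $m-2$. In particular $m\geq4$. Among these columns reserve:
\begin{itemize}[nosep]
\item for each $i\geq4$, a set of $2Dm$ columns containing $1$ and $3$, but neither $2$ nor $i$;
\item $2Dm$ columns containing $1$ but not $2$;
\item $s$ columns containing neither $1$ nor $2$, where $s$ is the remainder of $\ex(\nu)$ modulo $D$.
\end{itemize}
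All other short columns shall contain $1$ but not $2$. The total number of entries $1$ and $2$ is $n+r-s=Dr+\ex(\nu)-s$, a multiple of $D$. Tune $5,\ldots,m$ and then $4$ against $3$, and finally $2$ against $1$. The resulting content $Dk$ has distinct $k_i$. We have $n_{12}=r$, so $w=\lfloor\ex(\nu)/D\rfloor\geq2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:needed}]
Let $\nu\vdash_m\delta D$ and $n\geq\nu_1$. The multiplicity of $\nu^*$ in $A$ is at most the multiplicity of $\{\nu\}$ in $\Sym^\delta\Sym^D\IC^m$. The latter equals the multiplicity of the transposed type $\nu^t$ in $\Sym^\delta\Lambda^D\IC^n$ for even $D$, and in $\Lambda^\delta\Lambda^D\IC^n$ for odd $D$, see \cite[I.8, Ex.~1]{Mac95}. Fix a large multiple $r\geq r_0$ of $2D$.

For odd $D$ take $\nu=m\times r$ and $n=r$. Then $\dim\{\nu\}^H=1$, but $\Lambda^{mr/D}\Lambda^D\IC^r=0$ for large $m$. For $r=2D$ this phenomenon appears in \cite{BI17}.

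For even $D$ put $s:=(D-2)r$, $n:=r+s$, and $E:=\bigoplus_j\Lambda^{jD}\IC^s$. Taking $H$-invariants in the skew Cauchy decomposition of $\Lambda(\IC^m\otimes\IC^s)$ gives
\[
\sum_{\la\subseteq m\times s}\dim\{\la\}^H\cdot\dim\{\la^t\}_{\GL_s}=\dim\Sym^mE .
\]
There are at most $(m+1)^s$ summands, and counting Gelfand-Tsetlin patterns shows $\dim\{\la^t\}_{\GL_s}\leq(m+1)^{s^2}$. All the partitions $\la+(m\times r)$ have excess at most $0$. If they are all saturated, then $\dim\{\la\}^H\leq(mn+1)^{\binom nD}$ by the first paragraph. If this holds for every $m$, then comparing growth rates in $m$ gives $\dim E-1\leq s+s^2+\binom nD$. This is false for large $r$, since $\dim E$ grows exponentially in $r$.
\end{proof}

\section{Rigid systems of set partitions (Proof of Theorem~\ref{thm:shift})}\label{sec:rigid}

In this section we assume that $D$ is even or that \eqref{eq:binom} holds. The remaining case $e\geq 4m^4$ of Theorem~\ref{thm:shift} follows from Theorem~\ref{thm:content}, because $\varrho_1+\varrho_2\leq d$. Put $\varepsilon:=1$ for even $D$ and $\varepsilon:=2$ for odd $D$. Let $c:=\varepsilon(D-2)$ and $\Phi:=\Delta^{\varepsilon D}$.

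\begin{definition}
Let $\Pi_1,\ldots,\Pi_m$ be set partitions of a set $\Omega$. Blocks of different $\Pi_i$ are regarded as different even if they are equal as sets. A \emph{coloring} assigns a color in $[m]$ to each block so that distinct intersecting blocks get distinct colors. The system is \emph{rigid} if every coloring is constant on each~$\Pi_i$.
\end{definition}

\begin{lemma}\label{lem:rigid}
Let $\varrho\in\IN^m$ with $|\varrho|\leq c+1$. There is a rigid system on a set $\Omega$ of size $\varepsilon D$ such that $\Pi_i$ has $\varrho_i+\varepsilon$ blocks, each of size at most $D$.
\end{lemma}
\begin{proof}
Let $D$ be even. Take $\Omega=\{\alpha\}\sqcup C$ with $|C|=D-1$, and disjoint subsets $T_i\subseteq C$ of sizes $\varrho_i$. Let $\Pi_i$ consist of $\Omega\setminus T_i$ and the singletons from $T_i$. The blocks $\Omega\setminus T_i$ all contain $\alpha$, so after renaming the colors $\Omega\setminus T_i$ has color $i$. A singleton from $T_i$ meets $\Omega\setminus T_j$ for every $j\neq i$, so it has color $i$.

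Let $D$ be odd. We may assume that $\varrho$ is a partition, with $s$ nonzero parts. Take $\Omega=\{\alpha,\beta\}\sqcup C$ with $C=\IZ/(2D-2)$. Put $t_i:=\varrho_1+\cdots+\varrho_{i-1}\leq 2D-3$, and define the arcs
\[
T_i:=\{t_i,\ldots,t_{i+1}-1\}\quad(i\leq m),\qquad W_i:=\{t_i,\ldots,t_i+\max(\varrho_i,D-1)-1\}\quad(i\leq s)
\]
in $C$. For $2\leq i\leq s$ we have $\varrho_i\leq D-2$ and $|W_i|=D-1$, while $|W_1|\leq2D-3$. So at most $\binom{2D-3}{D-1}+s-1$ subsets of $C$ of size $D-1$ lie in one of $W_1,\ldots,W_s$. Since $\binom{2D-3}{D-1}=\frac12\binom{2D-2}{D-1}$, condition \eqref{eq:binom} leaves at least $m-s$ other such subsets. Choose distinct $W_{s+1},\ldots,W_m$ among them. We claim that
\begin{equation}\label{eq:triangular}
W_i\setminus T_i\not\subseteq W_j\qquad\text{for }j<i.
\end{equation}
For $i>s$ this holds by choice. For $i\leq s$ the set $W_i\setminus T_i$ is the nonempty arc from $t_{i+1}$ to $t_i+D-2$. If $t_{i+1}\notin W_j$, we are done. Otherwise $W_j\neq T_j$, so $|W_j|=D-1$ and $t_{i+1}\leq t_j+D-2$. As $t_j<t_i$, the element $t_j+D-1$ then lies in $W_i\setminus T_i$ but not in $W_j$. This proves \eqref{eq:triangular}.

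Let $\Pi_i$ consist of $\{\alpha\}\cup(W_i\setminus T_i)$, of $\{\beta\}\cup(C\setminus W_i)$, and of the singletons from $T_i$. In a coloring we may assume that the $\beta$-block of $\Pi_j$ has color $j$. The colors $\pi(i)$ of the $\alpha$-blocks of the $\Pi_i$ form a permutation, and $W_i\setminus T_i\subseteq W_{\pi(i)}$. By \eqref{eq:triangular} we have $\pi(i)\geq i$ for all $i$, so $\pi$ is the identity. A singleton from $T_i$ meets the $\alpha$-block or the $\beta$-block of every $\Pi_j$ with $j\neq i$, so it has color $i$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $\varrho\in\IN^m$ with $|\varrho|\leq c+1$, let $a\geq1$, and put $\varrho':=\varrho+(a-1,0,\ldots,0)$. Then $\Phi\cdot P(L^{D\varrho'})\subseteq A\cdot R_a$.
\end{lemma}
\begin{proof}
Take the system from Lemma~\ref{lem:rigid} and fix a block $B_0$ of $\Pi_1$. Choose a form $\phi_{B_0}$ of degree $aD-|B_0|$, and forms $\phi_B$ of degree $D-|B|$ for all other blocks. Let $B(y,i)$ be the block of $\Pi_i$ that contains $y$. With one vector variable $v_B$ for each block, put
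\[
\Psi:=\prod_{y\in\Omega}\det(v_{B(y,1)},\ldots,v_{B(y,m)})\prod_B\phi_B(v_B).
\]
Let $F$ be the sum of the values of $\Psi$ over all ways of substituting one of $\ell_1,\ldots,\ell_m$ for each $v_B$. The polynomial $\Psi$ has degree $aD$ in $v_{B_0}$ and degree $D$ in every other $v_B$. Expanding it into monomials shows that $F\in A\cdot R_a$.

A substitution contributes zero unless it is a coloring. By rigidity the colorings correspond to the permutations of $[m]$. Since $|\Omega|$ is even, we get $F=\Phi\cdot P\big(\prod_i\prod_{B\in\Pi_i}\phi_B(\ell_i)\big)$. The products in the bracket span $L^{D\varrho'}$.
\end{proof}

\begin{proof}[Proof of ``if'' in Theorem~\ref{thm:shift}]
We have to show that $\Phi^jR_d\subseteq A$ for $d\leq jc+1$. This is clear for $j=0$. Lemma~\ref{lem:lift} with $a=1$ gives $\Phi R_d\subseteq A$ for $d\leq c+1$, and in particular $\Phi\in A$. By induction on $j$ it remains to prove
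\[
\Phi R_d\subseteq A\cdot R_{d-c}\qquad\text{for }d>c+1.
\]
By inclusion-exclusion, $R_d$ is spanned by products $\langle\phi_1\rangle\cdots\langle\phi_n\rangle$ with $\deg\phi_i=d_iD$, $d_i\geq1$, and $\sum_i d_i=d$. Let $t$ be minimal with $d_1+\cdots+d_t>c$, and write this sum as $c+a$. Then $1\leq a\leq d_t$. Every monomial of $\langle\phi_1\rangle\cdots\langle\phi_t\rangle$ has degree at least $aD$ in some $\ell_i$. So this product lies in the sum of the $R_{\varrho'}$ with $\varrho'\vdash_m c+a$ and $\varrho'_1\geq a$. For these, Lemma~\ref{lem:lift} gives $\Phi R_{\varrho'}\subseteq A\cdot R_a$. The product of the remaining factors lies in $R_{d-c-a}$, and the claim follows.
\end{proof}

\section{Reduction rules for products of minors}\label{sec:rules}

The product of two linear spaces of polynomials is the span of the products of their elements. We call a space $U$ \emph{extendable} if $P(U)\subseteq A$, and we write $U\red U'$ if $U\subseteq A\cdot U'$. The relation $\red$ is transitive, and it is preserved when both sides are multiplied by the same space. The map $P$ is $A$-linear. Hence, \emph{if $U\red U'$ and $U'$ is extendable, then so is $U$}.

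For $\sigma\subseteq[m]$ let $M_\sigma$ be the span of the maximal minors of $(\ell_i)_{i\in\sigma}$. Thus $M_\emptyset=\IC$ and $M_{[m]}=\IC\Delta$. Put $M_{ij}:=M_{\{i,j\}}$, $L_i:=M_{\{i\}}$, and $L_\sigma:=\prod_{i\in\sigma}L_i$. Laplace expansion gives
\begin{equation}\label{eq:laplace}
M_{\sigma\sqcup\tau}\subseteq M_\sigma M_\tau,\qquad M_\sigma\subseteq L_\sigma.
\end{equation}

\begin{lemma}\label{lem:sylvester}
For disjoint nonempty $\alpha,\beta\subseteq[m]$ we have $M_{\alpha\cup\beta}\,M_\beta^{|\alpha|-1}L_\alpha^{|\beta|-1}\subseteq\prod_{i\in\alpha,\,j\in\beta}M_{ij}$.
\end{lemma}
\begin{proof}
We first show
\begin{equation}\label{eq:sylvester}
\textstyle M_{\alpha\cup\beta}\,M_\beta^{|\alpha|-1}\subseteq\prod_{i\in\alpha}M_{\beta\cup\{i\}}.
\end{equation}
Reorder the columns so that $\beta$ comes first and $\alpha$ next. The left-hand side consists of highest weight vectors of a single weight for the right action of $G$. By the Peter-Weyl theorem it is therefore irreducible under the left action. The right-hand side is stable under the left action, so it suffices to find one nonzero common element. Sylvester's determinant identity provides it: the top minor on $\alpha\cup\beta$, times the $(|\alpha|-1)$-th power of the top minor on $\beta$, is the determinant of the $|\alpha|\times|\alpha|$ matrix of minors that border the latter. The column of this matrix indexed by $i\in\alpha$ has entries in $M_{\beta\cup\{i\}}$.

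Applying \eqref{eq:sylvester} to the pair $(\beta,\{i\})$ gives $M_{\beta\cup\{i\}}L_i^{|\beta|-1}\subseteq\prod_{j\in\beta}M_{ij}$. The lemma follows.
\end{proof}

\begin{lemma}[Common factors]\label{lem:common}
Let $\sigma\subseteq[m]$, $n\geq1$, and $b\in\IN^m$ with $b_i\geq n|\sigma|$ for $i\in\sigma$. Then $L^b$ is the sum of the spaces $\prod_{i\in\sigma}y(\ell_i)^n\cdot L^{b-n\one_\sigma}$ over all linear forms $y$.
\end{lemma}
\begin{proof}
We may assume $\sigma=\{1,\ldots,s\}$. Let $\theta$ be a linear functional on $L^b$ that vanishes on all these spaces. For variable linear forms $z_1,\ldots,z_m$ put $f:=\theta\big(\prod_iz_i(\ell_i)^{b_i}\big)$. Let $E_i:=\sum_ay_a\,\partial/\partial z_{i,a}$. The assumption gives $E_s^n\cdots E_1^nf=0$.

On polynomials in $z_i$ and $y$, the map $E_i$ is the lowering operator of an $\mathfrak{sl}_2$-action whose weight is $\deg_{z_i}-\deg_y$. In a finite dimensional $\mathfrak{sl}_2$-module, the $n$-th power of the lowering operator is injective on each weight space of weight at least $n$, see \cite[\S11.1]{FH91}. When $E_i^n$ is applied above, the weight is $b_i-(i-1)n\geq n$. Hence $f=0$. The products $\prod_iz_i(\ell_i)^{b_i}$ span $L^b$, so $\theta=0$.
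\end{proof}

The next lemma spends one factor $\Delta$ to lower the degree by $D$ in each of a chosen set of columns of $g$.

\begin{lemma}[Reduction rule]\label{lem:rule}
Let $Z,Y\subseteq[m]$ be disjoint and $\tau:=Z\cup Y$. Assume that $Y=\emptyset$ or $|\tau|\leq D$. Let $\mathcal E$ be the set of two-element subsets of $\tau$ that are not contained in $Z$. Then
\[
\Delta\,M_Z\,L_Z^{D+|Z|-3}\,L_Y^{D-1}\prod_{\{i,j\}\in\mathcal E}M_{ij}\ \red\ M_{\tau^c}\,L^b,
\]
where $b\in\IN^m$ is such that the multidegree drops by $D\one_\tau$. For $Y=\emptyset\neq Z$ this means $L^b=L_Z^{|Z|-1}$.
\end{lemma}
\begin{proof}
Let $\Alt_\sigma$ be the span of the determinants $\det(\phi_a(\ell_i))_{a,i\in\sigma}$, where the $\phi_a$ are forms of degree $D-1$. We put $\Alt_\emptyset:=\IC$. We prove three statements.

(a) \emph{For $Z\neq\emptyset$ we have $M_ZL_Z^{D+|Z|-3}\subseteq\Alt_ZL_Z^{|Z|-1}$.}
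Apply Lemma~\ref{lem:common} with $n=1$, a total of $D-2$ times. It shows that $L_Z^{D+|Z|-3}$ is the sum of the spaces $\prod_{i\in Z}\psi(\ell_i)\cdot L_Z^{|Z|-1}$ with $\deg\psi=D-2$. A minor in $M_Z$ times $\prod_{i\in Z}\psi(\ell_i)$ lies in $\Alt_Z$.

(b) \emph{For $a\notin\sigma$ and $|\sigma|\leq D-1$ we have $\Alt_\sigma\,L_a^{D-1-|\sigma|}\prod_{j\in\sigma}M_{ja}\subseteq\Alt_{\sigma\cup\{a\}}L_\sigma$.}
Let $\psi$ be a form of degree $D-1-|\sigma|$, and let $\omega_j$, $j\in\sigma$, be alternating bilinear forms. The form $\phi_a(v):=\psi(v)\prod_{j\in\sigma}\omega_j(\ell_j,v)$ has degree $D-1$, has coefficients in $L_\sigma$, and vanishes at $\ell_j$ for all $j\in\sigma$. Adjoining the row $\phi_a$ and the column $\ell_a$ to a determinant in $\Alt_\sigma$ therefore multiplies it by $\phi_a(\ell_a)$. The result lies in $\Alt_{\sigma\cup\{a\}}L_\sigma$.

(c) \emph{We have $\Delta\Alt_\tau\red M_{\tau^c}$.}
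For each $a\in\tau$ replace the column $\ell_a$ of $g$ by $\sum_{i=1}^m\phi_a(\ell_i)\ell_i$. The new matrix has determinant $\Delta\det(\phi_a(\ell_i))_{a,i\in\tau}$. Its new columns have entries in $A$. Laplace expansion along them proves (c).

To finish, apply (a) if $Z\neq\emptyset$, then (b) once for each element of $Y$, and then (c). Each inclusion preserves the multidegree, and (c) lowers it by $D\one_\tau$.
\end{proof}

\section{The normal form for large $D$}\label{sec:normalform}

Lemma~\ref{lem:pole} suggests that the entries $i$ and $j$ should share at least $k_i+k_j-1$ columns. In our normal form, columns of length two supply whatever the columns of length $m$ leave missing.

\begin{definition}
For $r\geq1$ and $k\in\IN^m$ put
\[
\xi_i:=2k_i-r-1,\qquad a_{ij}:=\max\big(0,\tfrac12(\xi_i+\xi_j)\big),\qquad b_i:=Dk_i-r-\sum_{j\neq i}a_{ij}.
\]
Let $U(r,k)$ be the part of multidegree $Dk$ of the ideal generated by $\Delta^r\prod_{i<j}M_{ij}^{a_{ij}}$. Thus $U(r,k)=\Delta^r\prod_{i<j}M_{ij}^{a_{ij}}\cdot L^b$ if $b\in\IN^m$, and $U(r,k)=0$ otherwise. We call $(r,k)$ \emph{admissible} if $1\leq k_i\leq r$ for all $i$.
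\end{definition}

Let $(r,k)$ be admissible with $r\geq2$. Put $Y:=\{i\mid\xi_i>0\}$ and $Z:=\{i\mid\xi_i=0\}$. The \emph{successor} of $(r,k)$ is
\[
(r',k'):=\begin{cases}(r-1,\ k-\one_Y)&\text{if $r$ is even,}\\ (r-2,\ k-2\cdot\one_Y-\one_Z)&\text{if $r$ is odd.}\end{cases}
\]
If $r$ is even, then all $\xi_i$ are odd and $\xi_i'=\xi_i-\sgn\,\xi_i$. So $a_{ij}$ drops by $1$ for pairs inside $Y$ and is unchanged otherwise. If $r$ is odd, then all $\xi_i$ are even and $\xi_i'=\xi_i-2\,\sgn\,\xi_i$. So $a_{ij}$ drops by $2$ for pairs inside $Y$, drops by $1$ for pairs between $Y$ and $Z$, and is unchanged otherwise. Admissibility means $|\xi_i|\leq r-1$ for all $i$, so the successor is admissible.

\begin{lemma}\label{lem:descent}
Let $(r,k)$ be admissible with $r\geq2$. Then $U(r,k)\red U(r',k')$ in each of these cases:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $D\geq2m$;
\item all $a_{ij}$ are zero, and $D\geq m$ or $r\geq2m$.
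\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $b\in\IN^m$. We have $b_i=(D-2)(k_i-1)+D-1+\xi_i-\sum_{j\neq i}a_{ij}$, and $a_{ij}\leq k_i-1$ because $k_j\leq r$. Hence
\begin{equation}\label{eq:bi}
b_i\geq\kappa(k_i-1)+D-1+\xi_i,
\end{equation}
where $\kappa:=D-m-1$ in case (i) and $\kappa:=D-2$ in case (ii). In both cases $2\kappa\geq D-2$. In case (ii), either $Y=\emptyset$, or $|Y|=1$ and $Z=\emptyset$. So the size condition in Lemma~\ref{lem:rule} always holds below.

Let $r$ be even. By \eqref{eq:bi} we have $b_i\geq D-1$ for $i\in Y$. Apply Lemma~\ref{lem:rule} to the pair $(\emptyset,Y)$. This uses one factor $\Delta$ and one factor $M_{ij}$ for each pair inside $Y$, and it lowers the multidegree by $D\one_Y$. The result lies in $U(r',k')$.

Let $r$ be odd. For $i\in Y$ we have $k_i\geq3$ and $\xi_i\geq2$, so $b_i\geq2(D-1)$. For $i\in Z$ we have $k_i-1=\frac{r-1}2\geq1$. Each of our hypotheses then gives $\kappa(k_i-1)\geq m-2$, so $b_i\geq D+|Z|-3$. First apply Lemma~\ref{lem:rule} to $(\emptyset,Y)$. This produces a factor $M_{Y^c}$, from which \eqref{eq:laplace} splits off $M_Z$. Now apply Lemma~\ref{lem:rule} to $(Z,Y)$. Together the two steps use $\Delta^2$, two factors $M_{ij}$ for each pair inside $Y$, and one for each pair between $Y$ and $Z$. They lower the multidegree by $D(2\cdot\one_Y+\one_Z)$. Again the result lies in $U(r',k')$.
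\end{proof}

\begin{proposition}\label{pro:largeD}
Let $(r,k)$ be admissible. If $D\geq2m$, or if $D\geq m$ and all $a_{ij}$ are zero, then $U(r,k)$ is extendable.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:descent} reduces the claim to $U(1,\one)=\Delta L_{[m]}^{D-1}$. For forms $\phi_i$ of degree $D-1$ we have
\[
\textstyle P\big(\Delta\prod_i\phi_i(\ell_i)\big)=\Delta\det(\phi_a(\ell_i))_{a,i\in[m]}.
\]
This lies in $A$ by statement (c) in the proof of Lemma~\ref{lem:rule}.
\end{proof}

\section{From large $D$ to every $D$ (Proof of Theorem~\ref{thm:content})}\label{sec:hessian}

For a form $\psi$ of degree $D-2$, the matrix
\[
B(\psi):=\sum_i\psi(\ell_i)\,\ell_i\ell_i^t=g\,\diag(\psi(\ell_i))\,g^t
\]
has entries in $A$. For a nonzero linear form $y$ put
\[
h_y:=\det B(y^{D-2})=\Delta^2\prod_iy(\ell_i)^{D-2}\in A .
\]
Up to a constant, this is the Hessian of $gp$ at $y$.

\begin{lemma}\label{lem:transfer}
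Let $(r,k)$ be admissible and $N\geq 2m|k|$. Then $h_y^N\,U(r,k)$ is extendable.
\end{lemma}
\begin{proof}
Put $t_i:=y(\ell_i)$. For a linear form $z$, the matrix
\[
B(zy^{D-3})B(y^{D-2})^{-1}=g\,\diag(z(\ell_i)/t_i)\,g^{-1}
\]
has entries in $h_y^{-1}A$. Apply $2m$ such matrices, for linear forms $z_1,\ldots,z_{2m}$, to a vector $\sum_i\phi'(\ell_i)\ell_i$ with $\deg\phi'=D-1$. The result is $\sum_it_i^{-2m}(z_1\cdots z_{2m}\phi')(\ell_i)\,\ell_i$. Taking coordinates and linear combinations gives
\begin{equation}\label{eq:moments}
\textstyle\sum_it_i^{-2m}\phi(\ell_i)\in h_y^{-2m}A\qquad\text{for every form $\phi$ of degree $D':=D+2m$.}
\end{equation}

Let $u\in U(r,k)$. Then $u':=u\prod_it_i^{2mk_i}$ has multidegree $D'k$ and lies in the same ideal as $u$. This ideal does not depend on $D$. By Proposition~\ref{pro:largeD} for the degree $D'$, we can write $Pu'$ as a homogeneous polynomial of degree $|k|$ in functions $\langle\phi\rangle$ with $\deg\phi=D'$.

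At a point where all $t_i$ are nonzero, replace $\ell_i$ by $s_i\ell_i$ in this identity, where $s_i^{D'}=t_i^{-2m}$. Then $Pu'$ becomes $Pu$, and $\langle\phi\rangle$ becomes the sum in \eqref{eq:moments}. Hence $Pu\in h_y^{-2m|k|}A$.
\end{proof}

\begin{proposition}\label{pro:everyD}
Let $X\in\IN$. If $|\xi_i|\leq X$ and $k_i\geq4m^4(X+1)$ for all $i$, then $U(r,k)$ is extendable.
\end{proposition}
\begin{proof}
Replacing $(r,k)$ by $(r-2n,k-n\one)$ changes neither the $\xi_i$ nor the $a_{ij}$, and it lowers each $b_i$ by $n(D-2)$. As $a_{ij}\leq X$, we have $b_i\geq(D-2)k_i-mX$. Suppose that $n\geq1$ and $\min_ik_i\geq m(n+X)$. Then $r>2n$ and $b_i\geq mn(D-2)$ for all $i$, so Lemma~\ref{lem:common} gives
\begin{equation}\label{eq:strip}
U(r,k)=\sum_y h_y^n\,U(r-2n,k-n\one).
\end{equation}

Our assumption allows us to use \eqref{eq:strip} with $n=N:=3m^3(X+1)$. Afterwards the smallest entry of $k$ is still at least $m(X+1)$. We continue with $n=1$ until it equals $m(X+1)$, and call the resulting pair $(r^*,k^*)$. Since all $h_y$ lie in $A$, we obtain
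\[
U(r,k)\red\sum_yh_y^N\,U(r^*,k^*).
\]
The pair $(r^*,k^*)$ is admissible, because $r^*\geq2k_i^*-1-X\geq k_i^*$. The entries of $k^*$ differ by at most $X$, so $2m|k^*|\leq2m^2(m+1)(X+1)\leq N$. Lemma~\ref{lem:transfer} finishes the proof.
\end{proof}

\begin{proof}[Proof of ``if'' in Theorem~\ref{thm:content}]
Put $r:=eD$ and $k:=\varrho+e\one$. The condition on $\varrho$ says that $k_i+k_j\leq r+1$ for all $i\neq j$. So $(r,k)$ is admissible, all $a_{ij}$ vanish, and $P(U(r,k))=\Delta^{eD}R_\varrho$. For $D\geq m$ we apply Proposition~\ref{pro:largeD}.

Let $e\geq4m^4$. We pass to successors until $\xi=0$. As long as $\xi\neq0$, the inequalities $\xi_i+\xi_j\leq0$ force the smallest $\xi_i$ to be negative. The successor step leaves the corresponding $k_i$ unchanged and preserves the weak order of the $\xi_j$. So $\min_ik_i\geq e$ throughout, and $r\geq 2e-1\geq2m$. Hence Lemma~\ref{lem:descent}(ii) applies at each step. At the end we apply Proposition~\ref{pro:everyD} with $X=0$.
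\end{proof}

\section{Proof of the Main Theorem~\ref{thm:main}}\label{sec:proofmain}

It remains to prove parts (1) and (2). Let $T$ be a semistandard tableau of shape $\nu$ and content $Dk$, and put $n:=\nu_1$. By \eqref{eq:criterion} we have to show $P[T]\in A$. The \emph{pattern} of a column is its set of entries. The polynomial $[T]$ lies in the product of the spaces $M_\sigma$, with one factor for each column, where $\sigma$ is the pattern of that column.

\subsection*{Proof of part (2)}
Put $r:=\nu_m$. If $r=0$, then $\nu=0$ and there is nothing to prove. Otherwise $r\leq Dk_i\leq n\leq(D-1)r$, so $(r,k)$ is admissible. Let $n_{ij}$ count those of the last $n-r$ columns that contain both $i$ and $j$. Then
\[
D(k_i+k_j)\leq 2r+(n-r)+n_{ij}\leq Dr+n_{ij},
\]
so $n_{ij}\geq Da_{ij}\geq2ma_{ij}$.

Go through the pairs $\{i,j\}$ in order of increasing $a_{ij}$. Assign to each pair $a_{ij}$ of its $n_{ij}$ columns, avoiding all columns already assigned to a pair that meets $\{i,j\}$. At most $2(m-2)a_{ij}$ columns have to be avoided, so this is possible. The pairs assigned to any one column are disjoint. By \eqref{eq:laplace} we get $[T]\in U(r,k)$, and Proposition~\ref{pro:largeD} applies.\qed

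\subsection*{Proof of part (1): Removing bundles of equal columns}
Let $r$ be the smallest integer with $n<(D-1)r+2D$. Then $r\leq\nu_m$ by hypothesis, and
\begin{equation}\label{eq:eta}
n=(D-1)r+D+\eta\qquad\text{with }1\leq\eta\leq D-1.
\end{equation}
From $n\geq\nu_m\geq5D^2m^6$ we get $r\geq5Dm^6$. Moreover, $n-r\geq n/2$. The first $r$ columns contribute $\Delta^r$ to $[T]$. From now on, ``column'' refers to one of the other $n-r$ columns, which may also have length~$m$.

In a semistandard tableau, the number $\sum_{i\in\sigma}(m+1-i)$ strictly decreases from left to right whenever the pattern $\sigma$ changes. So there are at most $m^2$ patterns. Let $\gamma$ be a most frequent one, and set aside $m$ columns of pattern $\gamma$. Group the other columns into as many \emph{bundles} as possible, each consisting of $D$ columns of the same pattern. Let $Q$ be the number of bundles, and let $Q_\gamma$ be the number of those with pattern $\gamma$. We call the columns outside the bundles \emph{leftover}, including the $m$ that were set aside. Let $w$ be their number. Then
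\begin{equation}\label{eq:counts}
w\leq m+(D-1)m^2\leq Dm^2,\qquad Q_\gamma\geq\frac{n-r}{Dm^2}-m\geq\tfrac52Dm^4-m .
\end{equation}
Put $\tilde r:=r-Q$. From $n-r=DQ+w$ and \eqref{eq:eta} we obtain
\begin{equation}\label{eq:rtilde}
D\tilde r=2r+w-D-\eta>0 .
\end{equation}

We have $M_\sigma^D\subseteq M_\sigma^2L_\sigma^{D-2}$. So Lemma~\ref{lem:rule} with $Z=\sigma$ and $Y=\emptyset$ gives
\begin{equation}\label{eq:bundle}
\Delta\,M_\sigma^D\cdot L_\sigma^m\ \red\ M_\sigma M_{\sigma^c}\cdot L_\sigma^m .
\end{equation}
The factor $L_\sigma^m$ is needed here, but it is not used up. The columns that were set aside provide $L_\gamma^m$, so we can apply \eqref{eq:bundle} to all bundles of pattern $\gamma$. Now $m$ of the resulting factors $M_\gamma M_{\gamma^c}\subseteq L_{[m]}$ provide $L_{[m]}^m$, so we can apply \eqref{eq:bundle} to all other bundles. By \eqref{eq:rtilde} there are enough factors $\Delta$. We arrive at
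\[
\IC\cdot[T]\ \red\ W:=\Delta^{\tilde r}\,(M_\gamma M_{\gamma^c})^{Q_\gamma-m}\,L_{[m]}^{Q-Q_\gamma+m}\,L_\gamma^m\prod_\rho M_\rho ,
\]
where the last product has one factor for each leftover column that was not set aside.

\subsection*{Proof of part (1): Reaching the normal form}
Let $w_i$ be the number of leftover columns that contain $i$, and let $w_{ij}$ be the number that contain both $i$ and $j$. The degree of $W$ in $\ell_i$ is $r+w_i$. Since \eqref{eq:bundle} preserves multidegrees modulo $D$, we can write $r+w_i=D\tilde k_i$. Let $\xi_i$ and $a_{ij}$ be the numbers attached to $(\tilde r,\tilde k)$. By \eqref{eq:rtilde},
\[
D\xi_i=2w_i-w+\eta,\qquad \tfrac D2(\xi_i+\xi_j)=w_i+w_j-w+\eta\leq w_{ij}+D-1 .
\]
The numbers $\xi_i$ and $a_{ij}$ are integers. Together with \eqref{eq:counts} this gives
\begin{equation}\label{eq:final}
|\xi_i|\leq m^2,\qquad a_{ij}\leq m^2,\qquad a_{ij}\leq w_{ij}.
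\end{equation}
The last inequality depends on $\eta\leq D-1$, and this is where the constant $2D$ in the hypothesis enters.

We have $\tilde k_i\geq r/D\geq5m^6\geq4m^4(m^2+1)$. So $U(\tilde r,\tilde k)$ is extendable by Proposition~\ref{pro:everyD} with $X=m^2$. It remains to show $W\subseteq U(\tilde r,\tilde k)$, that is, to extract the factors $M_{ij}^{a_{ij}}$ from $W$.

Consider first the pairs with $i\in\gamma$ and $j\in\gamma^c$. No column that was set aside contains such a pair. Let $\rho$ be the pattern of a leftover column that meets both $\gamma$ and $\gamma^c$. By \eqref{eq:laplace} and Lemma~\ref{lem:sylvester}, the space $M_\rho(M_\gamma M_{\gamma^c})^m$ lies in the ideal generated by
\[
\prod_{i\in\rho\cap\gamma,\ j\in\rho\cap\gamma^c}M_{ij}.
\]
Doing this for all such columns produces $M_{ij}^{w_{ij}}$ for all these pairs simultaneously, which suffices by \eqref{eq:final}. It uses at most $wm\leq Dm^3$ factors $M_\gamma M_{\gamma^c}$.

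Every other pair lies inside $\gamma$ or inside $\gamma^c$. By \eqref{eq:laplace}, one factor $M_\gamma M_{\gamma^c}$ then provides one factor $M_{ij}$. By \eqref{eq:final}, at most $\binom m2m^2\leq m^4/2$ factors are needed for these pairs in total.

Finally, \eqref{eq:counts} gives $Q_\gamma-m\geq Dm^3+m^4/2$, so $W$ contains enough factors $M_\gamma M_{\gamma^c}$ for both purposes. Hence $W\subseteq U(\tilde r,\tilde k)$ and $P[T]\in A$. This completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
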